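# Quantum evaporation of a Bose–Einstein condensate by sequential super-radiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ quantum dynamics of sequential super-radiant scattering on the untruncated lattice of atomic side modes. At fixed atom number $N$ the two end-fire beams are exactly independent, and each drives its own recoil ladder. When the recoil lines are resolved, the atoms climb a ladder as a packet that emits one ${\rm sech}^2$ pulse per rung. We prove that each pulse leaves behind a geometrically distributed number of atoms with mean one, and that the packet remains stable until it has almost entirely evaporated. The train contains $N$ pulses, with Gaussian fluctuations of variance $2N$. It carries $N^2/2$ photons and lasts $(\ln N)^2/2\gamma$ to leading order, where $\gamma$ is the single-atom scattering rate into the beam. We also obtain the shape, photon number and emission time of every pulse. No decorrelation of moments is used.

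## I. INTRODUCTION

An elongated condensate illuminated by an off-resonant laser scatters light collectively along its axis, and the recoiling atoms can repeat the process [1]. Moore and Meystre explained the first stage of this cascade [2]. Müstecaplıoğlu and You organized the later stages on a lattice of side modes [3]. They retained four lattice sites, closed the moment equations approximately, and suggested that the two end-fire beams become correlated.

The treatments of the entire sequence known to us are semiclassical. They predict a train of hyperbolic secant pulses when the recoil is resolved [4], and they have been extended to include propagation [5]. Quantum treatments with propagation address the early stage [6]. A single two-level burst is well understood, including its delay statistics [7], its rigorous large-$N$ limit [8], and the effects of number fluctuations and loss [9]. Cascades with a few levels have also been studied [10].

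In probability theory a bosonic ladder is an asymmetric inclusion process [11,12]. Its moving clusters have been analyzed in the limit where the spontaneous rate vanishes [11]. The closest precursor of our work is Kortchemski's predator–prey model [13], which is essentially a three-level cascade. By coupling a birth process to a death process, he found a geometric number of survivors at equal rates. We use that idea for an individual pulse.

These results do not determine how long the quantum cascade lasts. Here we follow it through a number of pulses of order $N$. This requires a stability estimate that can be iterated so many times, the mean loss per pulse with an error of nearly $1/N$, and a proof that the abandoned atoms do not form a new packet.

## II. FORMULATION

Let $\vec k_0$ be the pump wave vector and $\pm\vec k_e$ those of the end-fire modes. The recoils $\vec q_\pm=\vec k_0\mp\vec k_e$ satisfy $\vec q_+\cdot\vec q_-=k_0^2-k_e^2=0$ at every pump angle. The side mode $c_{ab}$ with momentum $a\vec q_++b\vec q_-$ therefore has energy $\omega_+a^2+\omega_-b^2$. With the side modes taken as orthogonal, the lattice Hamiltonian of Ref. [3] is

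$$
\begin{aligned}
H={}&\sum_{a,b}(\omega_+a^2+\omega_-b^2)c^\dagger_{ab}c_{ab}+H^F_++H^F_-\\
&+\sum_{a,b}\left(gB_+^\dagger c^\dagger_{a+1,b}c_{ab}+gB_-^\dagger c^\dagger_{a,b+1}c_{ab}+{\rm h.c.}\right).
\end{aligned}\tag{1}
$$

Here $H^F_\pm$ and $B_\pm$ are the free Hamiltonians and wave packet operators of the two beams. Initially $N$ atoms occupy $c_{00}$ and both beams are in vacuum.

In first quantization each atom has the state space $\ell^2\otimes\ell^2$. Group all the labels $a$ with the $+$ beam, and all the labels $b$ with the $-$ beam. Then $H=H_+\otimes1+1\otimes H_-$. The initial vector is a product of two permutation symmetric factors, and it remains so. *The two beams are therefore independent at all times.*

For a number distribution $p_N$, tracing out the atoms gives the separable optical state $\sum_Np_N\rho_N^+\otimes\rho_N^-$. The argument also applies to the four-site lattice $a,b\in\{0,1\}$. Entanglement of the beams, as proposed in Ref. [14], thus needs an ingredient beyond Eq. (1) with vacuum input.

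Each factor describes $N$ bosons on a ladder with modes $c_j$. The link $j\to j+1$, which we call link $j$, radiates a line shifted by $(2j+1)\omega_\pm$. From now on our model is the usual weak coupling master equation for resolved lines with equal rates,

$$
\dot\rho=\gamma\sum_{j\ge0}\left(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\right),\qquad L_j=c^\dagger_{j+1}c_j. \tag{2}
$$

We set $\gamma=1$. The occupations $n_j$ form a Markov chain, in which an atom crosses link $j$ at rate $n_j(n_{j+1}+1)$. The number of photons emitted into line $j$ is $J_j=\sum_{i>j}n_i$. For $j<0$ we put $n_j=0$ and $J_j=N$.

A heuristic picture is useful. While a packet of $M$ atoms passes through site $k+1$, it empties site $k$ as $Me^{-v}$, where $v=\int n_{k+1}dt$. It also fills site $k+2$ as $Ee^{v}$, where $E$ is an exponentially distributed spontaneous seed. The passage ends when $Ee^v\simeq M$. A Poisson number of atoms with mean $E$ is then stranded at site $k$, however large $M$ is.

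For the precise statement, let $\gamma_E$ be Euler's constant and define

$$
K=\lceil\ln^2N\rceil,\qquad m=K^{30},\qquad \Phi(x)=\tfrac12(\ln x+\gamma_E)^2 .
$$

The *lifetime* $t_*$ is the first time at which $\max_jn_j\le m$. Let $E_0,E_1,\dots$ be unit exponential variables and $\Pi_0,\Pi_1,\dots$ unit Poisson processes, all independent. The variables $G_k=\Pi_k(E_{k+1})$ are independent, with ${\rm Prob}(G_k=n)=2^{-n-1}$, mean 1 and variance 2.

**Main result.** *The chain can be coupled to these variables so that the following holds with probability tending to one as $N\to\infty$. There are pulse times $\sigma_0<\sigma_1<\cdots$ and an index $\kappa$ with $\sigma_\kappa\le t_*<\sigma_{\kappa+1}$. Put $P_k=J_k(\sigma_{k+2})$ and $P_{-1}=N$. Then $P_\kappa\le5m$. For all $0\le k\le\kappa$ simultaneously, $P_k\ge m/2$ and*

$$
\sup_{t\le t_*}\left|\frac{J_k(t)}{P_k}-\frac1{1+e^{-P_k(t-\sigma_k)}}\right|\le P_k^{-1/8}, \tag{3}
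$$

$$
\Big|P_k-N+\sum_{j\le k}G_j\Big|\le K^4N^{1/4}, \tag{4}
$$

$$
|\sigma_k-\Phi(N)+\Phi(P_k)|\le 1/K, \tag{5}
$$

$$
n_k(t)\le K^3\quad\text{for }\sigma_{k+1}\le t\le t_* . \tag{6}
$$

*For all but at most $K^6\sqrt N$ of these indices,*

$$
P_{k-1}-P_k=n_k(\sigma_{k+2})=G_k,\qquad
\Big|P_k(\sigma_{k+1}-\sigma_k)-\ln\frac{P_k}{E_{k+1}}\Big|\le P_k^{-1/4}. \tag{7}
$$

Thus $P_k$ is the photon number of pulse $k$, and Eq. (3) is the integral of a ${\rm sech}^2$ intensity. The next three sections prove the result.

## III. SEEDING AND STABILITY OF A SINGLE TRANSFER

Throughout, $N$ is large, and $C$, $c$ and the constants in $O(\cdot)$ are absolute. An event is *negligible* if its conditional probability is at most $e^{-cK}$. We discard polynomially many such events without further comment.

We use two standard bounds, valid outside negligible events. A count whose compensator (integrated rate) is at most 1 does not exceed $K$. By Freedman's inequality [15], a martingale with jumps at most $b$ and predictable quadratic variation at most $w$ stays within

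$$
\sqrt{wK}+bK \tag{8}
$$

of its initial value. When an estimate relies on bounds that hold over a time interval, the process is stopped at their first violation.

**Construction.** Set $\sigma_{-1}=0$ and $M_k=J_{k-1}(\sigma_k)$. Let $\sigma_{k+1}$ be the first time $t\ge\sigma_k$ with $J_{k+1}\ge M_k/2$. We call $[\sigma_k,\sigma_{k+1}]$ *step $k$*. Link $j$ is driven as follows.

*Growth, in steps $j-2$ and $j-1$.* With a further independent Poisson process $\Pi'_j$, let $Y_j(u)=\Pi'_j(E_j(e^u-1))$. This is a Yule process, which jumps from $y$ to $y+1$ at rate $y+1$ [16]. We set

$$
J_j=Y_j(u_j),\qquad \dot u_j=\frac{n_j(n_{j+1}+1)}{J_j+1}=n_j\Big(1-\frac{J_{j+1}}{J_j+1}\Big)\le n_j . \tag{9}
$$

The clock $u_j$ starts where $Y_j$ first takes the current value of $J_j$.

*Depletion, in steps $j$ and $j+1$.* Put $v_j(t)=\int_{\sigma_j}^t(n_{j+1}+1)dt'$. Call the $d_j=n_j(\sigma_j)$ atoms at site $j$ *residents*, and let $\Gamma_j$ be the $(d_j+1)$th point of $\Pi_j$. The number of residents remaining is the number of points of $\Pi_j$ strictly below $\Gamma_je^{-v_j}$. The first $d_j$ points are distributed as independent uniform points below $\Gamma_j$, so each resident leaves at the correct rate $\dot v_j$.

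*Wake, after $\sigma_{j+2}$.* We temporarily cap the rate of the link at $R=2K^6$. Section V shows that, with high probability, the cap never acts during the pulses of interest.

Wake jumps, departures of non-residents, and jumps before the growth stage use separate independent clocks. Let $\mathcal F_k$ contain the history up to $\sigma_k$ and the variables no longer in use, namely $E_j,\Pi'_j$ for $j\le k$ and $\Pi_j$ for $j\le k-2$. Then $(E_{k+1},\Pi_k)$ is $\mathcal F_{k+2}$-measurable and independent of $\mathcal F_{k-1}$.

If $Y+1$ starts at $r$, then $(Y+1)e^{-u}$ is a martingale whose limit has the Gamma$(r)$ law. Doob's inequality bounds the probability that it ever exceeds $x$ by $2^re^{-x/2}$. During growth from a time $s=\sigma_k$ we therefore have

$$
J_j(t)+1\le[2(J_j(s)+1)+K]\,e^{u_j(t)-u_j(s)} . \tag{10}
$$

**Stability.** Write $M=M_k$, and suppose that $M\ge m/4$ and that at time $\sigma_k$

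$$
n_{k+1}\ge\tfrac25M,\quad n_{k-1}\le1500K,\quad J_{k+1}<60K,\quad J_{k+2}\le1,\quad J_{k+3}=0 . \tag{11}
$$

These conditions hold initially, with $k=-1$. We claim that throughout step $k$

$$
\begin{gathered}
t-\sigma_k\le K^3/M,\qquad n_{k+1}\ge M/4,\\
n_{k-1},\ \ J_{k+2},\ \ J_{k-1}-M=O(K),\\
n_k\le6Me^{-v_k}+7K,\qquad J_{k+1}+1\le121Ke^{v_k},\\
n_k(J_{k+1}+1)\le733KM .
\end{gathered}\tag{12}
$$

To prove this, stop at the earliest of $\sigma_{k+1}$, $\sigma_k+K^3/M$, and the first time that $n_{k+1}<M/4$.

Behind the packet, link $k-2$ is capped. Since $RK^3/M\le1$, it carries at most $K$ atoms. This gives the bounds on $n_{k-1}$ and $J_{k-1}$.

Ahead of the packet, link $k+1$ carries at most $\lceil M/2\rceil$ atoms, so its compensator is at most $M$ by Eq. (8). That compensator is at least $(M/4)\int n_{k+2}dt$, and hence $\int n_{k+2}dt\le4$. Equations (9) and (10) now give $J_{k+2}+1\le(K+4)e^4<60K$ and $J_{k+1}+1\le121Ke^{v_k}$.

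Next follow $Z=n_ke^{v_k}$ until $e^{v_k}=M/K$ or $Z>10M$. Initially $Z\le M$. Its drift is $n_{k-1}(n_k+1)e^{v_k}$, which integrates to $O(K^4)$. Its jumps are at most $M/K$, and its predictable quadratic variation is at most

$$
10M\int e^{v_k}dv_k+O(K^3M)\le11M^2/K .
$$

Equation (8) gives $Z\le6M$. In particular $n_k\le6K$ when $e^{v_k}=M/K$. After that, arrivals at site $k$ have rate $O(K^2)$ until their number exceeds $K$. Their compensator is $O(K^5/M)\le1$, so at most $K$ occur. This proves the bound on $n_k$, and the product bound follows.

It remains to exclude the two artificial stopping rules. If $J_{k+1}\le M/8$, then $n_{k+1}\ge2M/5-M/8>M/4$. Otherwise the product bound gives $n_k=O(K)$, so that

$$
n_{k+1}=J_{k-1}-n_k-J_{k+1}\ge M/2-O(K).
$$

Also $\dot u_{k+1}\ge n_{k+1}/(J_{k+2}+1)\ge M/(240K)$. In time $K^3/M$ this clock would advance by more than $K$. A Yule process stays below $N$ that long with probability at most $Ne^{-K}$. The stopping time is therefore $\sigma_{k+1}$, and Eq. (12) is proved.

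Finally, the links $j\ge k+3$ have total rate $O(K)$ until their second jump. The number of jumps on these links during the step thus satisfies

$$
{\rm Prob}(\text{at least one})\le CK^4/M,\qquad {\rm Prob}(\text{at least two})\le CK^8/M^2 . \tag{13}
$$

Call the step *regular* if the bounds just proved hold and there is at most one such jump. At the end of a regular step,

$$
n_k\le1466K,\qquad M_{k+1}=M+O(K),\qquad n_{k+2}=M/2+O(K).
$$

Hence Eq. (11) holds again, with $k+1$ in place of $k$ and with the same constants. A step fails to be regular with conditional probability $O(K^8/M^2)$.

## IV. PULSE SHAPE, DELAY, AND ATOM LOSS

Fix $k\ge0$ and condition on $\mathcal F_{k-2}$. Assume that the earlier steps were regular and that $M:=M_{k-2}\ge m/3$. For $k=0$ we take $M_{-2}=N$ and $\mathcal F_{-2}$ trivial.

Let $A_k$ be the event that all steps through $k+1$ are regular. It has probability $1-O(K^8/M^2)$. On $A_k$, every $M_j$ and $P_j$ used in this section equals $M+O(K)$. We write

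$$
\epsilon=K^5/\sqrt M,\qquad \Delta_k=P_{k-1}-P_k .
$$

**Shape.** In steps $k-1$ and $k$, Eq. (12) shows that link $k$ has rate $J_k(P_k-J_k)+O(KM)$. The only additional products are $n_{k-1}J_k$ in the first step and $n_kJ_{k+1}$ in the second, and the product bound controls both.

Put $x=J_k/P_k\in[0,1]$ and $s=P_k(t-\sigma_k)$. For either sign of $s$, Eq. (8) gives

$$
x(s)=\tfrac12+\int_0^sx(1-x)\,ds'+O(K^2/\sqrt M).
$$

At the end of each step $l$ we have $e^{v_l}\ge cM/K$, while $\dot v_l\le M+O(K)$. The two steps therefore cover $|s|\le\frac14\ln M$. On that interval Gronwall's inequality gives

$$
x=(1+e^{-s})^{-1}+O(K^2M^{-1/4}).
$$

Monotonicity extends this estimate to all $0\le t\le K$, because the capped link adds only $O(RK)$ photons after $\sigma_{k+2}$. This proves Eq. (3) once we know that $t_*\le K$.

**Delay.** For the steps under consideration,

$$
\int_{\text{step }l}n_{l+2}\,dt=\ln2+O(K^2/\sqrt M),\qquad
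\int_{\text{step }l}n_l\,dt=\ln2+O(K^2/\sqrt M), \tag{14}
$$

where the second formula requires $l\ge0$. Indeed, both $\int dJ_{l+1}/(M-J_{l+1})$ and $\int dJ_l/(J_l+1)$ equal $\ln2+O(K/M)$. By Eq. (12), their compensators differ from the respective integrals in Eq. (14) by $O(K^4/M)$. Their martingale parts have jumps $O(1/M)$ and quadratic variation $O(K^3/M)$, so Eq. (8) applies.

We now discard two events of probability $O(\epsilon)$. The first is $J_{k+1}(\sigma_{k-1})\ne0$, which is controlled by Eq. (13). The second is that link $k+2$ makes its first jump while $J_{k+1}\le\sqrt M$. That jump has rate at most $\sqrt M$ over a time $O(K^3/M)$.

Outside these events, $u_{k+1}$ starts at zero and $J_{k+2}/(J_{k+1}+1)=O(K/\sqrt M)$. Equation (9) then gives

$$
u_{k+1}(\sigma_{k+1})=\int_{\sigma_{k-1}}^{\sigma_{k+1}}n_{k+1}dt+O(K^4/\sqrt M).
$$

We may assume that $E_{k+1}\le K$, and that the $h$th point of each Poisson process is $h+O(\sqrt{hK})$ for $K\le h\le N$. By the definition of $Y_{k+1}$, the left side is therefore $\ln(M/2E_{k+1})+O(\sqrt{K/M})$. Subtracting step $k-1$ with Eq. (14), we find

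$$
\int_{\text{step }k}n_{k+1}dt=\ln\frac{M}{4E_{k+1}}+O(K^4/\sqrt M). \tag{15}
$$

In step $k$ we have $n_k+n_{k+1}+n_{k+2}=M+O(K)$. Adding Eqs. (14) and (15) yields

$$
\big|P_k(\sigma_{k+1}-\sigma_k)-\ln(P_k/E_{k+1})\big|\le\epsilon . \tag{16}
$$

**Stranded atoms.** Equations (14) and (15) also give

$$
v_k(\sigma_{k+2})=\ln(M/2E_{k+1})+O(K^4/\sqrt M).
$$

Since $d_k=M/2+O(K)$, it follows that $\Gamma_ke^{-v_k(\sigma_{k+2})}=E_{k+1}+O(\epsilon)$. The process $\Pi_k$ has a point within $C\epsilon$ of the independent variable $E_{k+1}$ with probability $O(\epsilon)$. Otherwise exactly $G_k$ residents remain at time $\sigma_{k+2}$.

Later arrivals change this number only with probability $O(\epsilon)$:

- At most $CK$ atoms arrive while $e^{v_k}\le\sqrt M$. Each survives until $e^{v_k}=cM/K$ with probability $O(K/\sqrt M)$.
- For the rest of step $k$ the arrival rate is $O(K\sqrt M)$, by Eq. (12).
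- In step $k+1$ link $k-1$ is capped, and its mean number of jumps is $O(K^9/M)$.

The number of jumps in the last item is exactly $n_k(\sigma_{k+2})-\Delta_k$. Call $k$ *matched* if Eq. (16) holds and $\Delta_k=n_k(\sigma_{k+2})=G_k$. We have shown that

$$
{\rm Prob}(A_k,\ k\text{ unmatched}\mid\mathcal F_{k-2})\le C\epsilon . \tag{17}
$$

**Mean loss.** A bias of order $\epsilon$ per pulse would swamp the $\sqrt N$ fluctuations of the train. We therefore need the sharper estimate

$$
\mathbb E[\Delta_k1_{A_k}\mid\mathcal F_{k-2}]=1+O(K^9/M). \tag{18}
$$

It follows from the near conservation in mean of

$$
F=\begin{cases}(n_{k-1}+n_k)(J_{k+1}+1)&\text{in step }k-1,\\ n_k(J_{k+1}+1)&\text{in steps }k,\ k+1 .\end{cases}
$$

Stop at the first violation of regularity. Until then $F=O(KM)$, so irregular histories contribute only $O(K^9/M)$ to its mean. The change of definition at $\sigma_k$ costs $O(K^2)$.

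Because $n_{k+2}=J_{k+1}-J_{k+2}$, links $k$ and $k+1$ give $n_k(J_{k+1}+1)$ the drift

$$
-n_k(n_{k+1}+1)(J_{k+1}+1)+n_kn_{k+1}(n_{k+2}+1)
=-n_k(J_{k+1}+1)-n_kn_{k+1}J_{k+2}.
$$

The first term on the right is $O(KM)$. In step $k-1$, $F$ has the further drift $n_{k-1}n_{k+1}(n_{k+2}+1)=O(K^2M)$. Arrivals from behind contribute $O(K^2M)$ in steps $k-1$ and $k$, and $O(RM)$ in step $k+1$. All these terms integrate to $O(K^9)$.

The remaining term $n_kn_{k+1}J_{k+2}$ is $O(K^2M)$ in step $k+1$. In the other two steps, we bound it by counting pairs in which a jump of link $k+2$ precedes a jump of link $k$:

$$
\mathbb E\!\int n_kn_{k+1}J_{k+2}\,dt\le\mathbb E\!\int J_{k+2}\,dJ_k
\le\mathbb E\!\int(M+CK-J_k)\,n_{k+2}(n_{k+3}+1)\,dt .
$$

The last integrand is $O(K^2M)$. In step $k-1$ this follows from $n_{k+2}=O(K)$ and $n_{k+3}\le1$. In step $k$ it follows from $M-J_k=n_k+O(K)$ and Eq. (12). The mean of $F$ therefore changes by $O(K^9)$.

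At $\sigma_{k-1}$ this mean is $M+O(K^4)$, by Eq. (13). At $\sigma_{k+2}$ we have $F=Mn_k(\sigma_{k+2})+O(K^2)$. Dividing by $M$ and using the mean of $n_k(\sigma_{k+2})-\Delta_k$ found above proves Eq. (18).

## V. SEQUENTIAL SUPERRADIANCE TO ALL ORDERS

**Summation over pulses.** Let $\theta$ be the first $k\ge0$ for which $M_{k-2}<m/3$, or a step before $k-2$ is irregular, or $k=4N$. Then $\{k<\theta\}\in\mathcal F_{k-2}$, and Sec. IV applies on this event. Put $\chi_k=1_{\{k<\theta\}}1_{A_k}$, so that $\chi_k=1$ for $k<\theta-4$.

If $X_k$ is $\mathcal F_{k+2}$-measurable, the variables $X_k-\mathbb E(X_k|\mathcal F_{k-2})$ are martingale differences along each residue class modulo 4. Doob's inequality gives

$$
\mathbb E\max_l\Big|\sum_{k\le l}X_k\Big|\le\mathbb E\sum_k|\mathbb E(X_k|\mathcal F_{k-2})|+8\Big(\mathbb E\sum_kX_k^2\Big)^{1/2}. \tag{19}
$$

The variables $(\Delta_k-1)\chi_k$ are $O(K)$ and have conditional mean $o(1)$. Apply Eq. (8) to their four residue classes. Every block of $K^4$ consecutive indices with $\chi_k=1$ then lowers $P_k$ by at least $K^4/2$. Consequently $\theta\le3N$, and $M_{k-2}\ge c(m+\theta-k)$ for $k<\theta$. The sums $S_p=\mathbb E\sum_{k<\theta}M_{k-2}^{-p}$ thus obey

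$$
S_{1/2}\le C\sqrt N,\qquad S_1\le C\ln N,\qquad S_{3/2}\le Cm^{-1/2},\qquad S_2\le C/m. \tag{20}
$$

The probability of any irregular step through $\theta$ is at most $CK^8S_2\to0$. With probability tending to one, the packet therefore evolves regularly until its size falls below $m/3$.

By Eq. (17), the mean number of unmatched indices is at most $CK^5\sqrt N$. Markov's inequality gives Eq. (7).

For Eq. (4), take $X_k=(\Delta_k-G_k)\chi_k$. Its conditional mean is $O(K^9/M)$ by Eq. (18), and its conditional second moment is $O(K^2\epsilon)$ by Eq. (17). The right side of Eq. (19) is $O(K^{7/2}N^{1/4})$, and Markov's inequality applies again.

For Eq. (5), take

$$
X_k=[\sigma_{k+1}-\sigma_k-\Phi(P_{k-1})+\Phi(P_k)]\chi_k=O(K^3/M).
$$

Since $\mathbb E(-\ln E_{k+1})=\gamma_E$, Eqs. (16) and (17) give the mean duration $[\ln M+\gamma_E+O(K^3\epsilon)]/M$. Taylor's formula gives

$$
\Phi(P_{k-1})-\Phi(P_k)=\Delta_k(\ln M+\gamma_E)/M+O(K^3/M^2).
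$$

By Eq. (18), $X_k$ has conditional mean $O(K^8M^{-3/2})$. The right side of Eq. (19) is then $O(K^{-7})$. The sum telescopes, and a single step lasts only $O(K^3/m)$. This proves Eq. (5) for every $k<\theta$. In particular all these pulses occur before time $K$.

**The wake.** We must still remove the cap. Fix a site $j$, and put

$$
L=K^8,\qquad I=\{i\ge0:|i-j|\le L\},\qquad s=\sigma_{j+L+2}.
$$

We work on the event $\chi_{j+L}=1$.

Before time $s$, the capped jumps on links touching $I$ have compensator $O(L^2RK^3/m)\le1$. At most $K$ of them occur. Together with Eq. (12), this gives $n_j=O(K)$ between $\sigma_{j+1}$ and $s$.

Since $L\epsilon=o(1)$, Eq. (17) shows that each residue class in $I$ contains at most $K$ unmatched indices. We may also assume that all $G_i\le K$. Hence

$$
\sum_{i\in I}|n_i(s)-G_i|\le r:=\lceil CK^2\rceil. \tag{21}
$$

Consider an auxiliary chain on $I$. It has the uncapped rates, no entry on the left, and exit at rate $2n_{\rm right}$ from its last site. Let $\nu(n)=\prod_{i\in I}2^{-n_i-1}$, which is the law of $(G_i)_{i\in I}$.

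Compute the probability inflow minus outflow at a configuration $n$, divided by $\nu(n)$. An interior link contributes

$$
(n_i+1)n_{i+1}-n_i(n_{i+1}+1)=n_{i+1}-n_i ,
$$

the familiar cancellation behind the product stationary states of inclusion processes [11]. The exit contributes $1-n_{\rm right}$. The total is $1-n_{\rm left}\le1$. Started from $\nu$, the auxiliary chain therefore has law at most $e^t\nu$ at time $t$.

Let $p(\eta)$ be the probability that this chain, started from $\eta$, has an occupation above $K^3$ within time $K$. Adding the initial probability and the mean number of upward crossings gives

$$
\sum_\eta\nu(\eta)p(\eta)\le|I|\,[1+Ke^K(K^3+1)]\,2^{-K^3}\le e^{-cK^3}.
$$

At most $(2|I|+1)^r$ configurations lie within distance $r$ of a given one, and their $\nu$-weights differ from its weight by a factor at most $2^r$. Therefore

$$
\mathbb E\max_{\|\eta-G\|_1\le r}p(\eta)\le(4|I|+2)^r\,e^{-cK^3}, \tag{22}
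$$

which is negligible because $r\ln|I|=O(K^2\ln K)$. By Eq. (21), the auxiliary chain started from the actual configuration at time $s$ has no occupation above $K^3$ for a further time $K$.

While that bound holds, its link rates are at most $R$. We can drive both chains by the same rate-$R$ Poisson clocks, with common uniform marks deciding which rings produce jumps. Differences originate at the ends of $I$, and they cross a link only when its clock rings. To reach site $j$, they need $L$ links to ring in order. This has probability at most $2\,{\rm Prob}[{\rm Poisson}(RK)\ge L]$, which is negligible. Thus $n_j(t)\le K^3$ for $\sigma_{j+1}\le t\le K$.

Let $\bar\kappa$ be the first index with $M_{\bar\kappa}\le0.9m$. The packet size changes by $O(K)$ per step, so $\theta-\bar\kappa\ge cm/K\gg L$. The wake bound consequently holds at every site $j\le\bar\kappa+2$. The cap has not acted by time $\sigma_{\bar\kappa+3}$, and up to that time we have constructed the original chain.

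In step $k\le\bar\kappa$, the largest occupation lies between $M_k/4$ and $M_k+O(K)$. Hence $\kappa\le\bar\kappa$ and $M_\kappa\le4m$. It follows that $t_*\le K$, that $P_\kappa\le5m$, and that $P_k\ge m/2$ for $k\le\kappa$. This establishes Eqs. (3) and (6), and completes the proof of the main result.

**The pulse train.** We now restore $\gamma$. By Eq. (5), the number of atoms in the packet obeys

$$
P(t)=[1+o(1)]\exp\left[\sqrt{(\ln N+\gamma_E)^2-2\gamma t}-\gamma_E\right] \tag{23}
$$

uniformly for $t\le t_*$, with probability tending to one. Its lifetime is

$$
\gamma t_*=\tfrac12(\ln N+\gamma_E)^2+O\big((\ln\ln N)^2\big). \tag{24}
$$

By Donsker's theorem, $(2N)^{-1/2}\sum_{j\le xN}(1-G_j)$ converges to a Brownian motion $W(x)$. Equation (4) gives $\sum_{j\le\kappa}G_j=N+o(\sqrt N)$. The total photon number at time $t_*$ is $\mathcal N=\sum_{k\le\kappa}P_k+O(NK^7)$. We obtain the joint limit in law

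$$
\left(\frac{\kappa-N}{\sqrt{2N}},\ \frac{\mathcal N-N^2/2}{\sqrt{2N^3}}\right)\ \longrightarrow\ \left(W(1),\ \int_0^1W(x)\,dx\right). \tag{25}
$$

Moreover $J_{\lfloor xN\rfloor}(t_*)/N\to1-x$ for $0\le x\le1$. On this scale the atoms end up uniformly distributed over the first $N$ recoil orders.

Suppose finally that $N$ is random, with $(N-\bar N)/\sqrt{\bar N}$ asymptotically Gaussian of variance $f$. The two ladders are independent given $N$. Their scaled pulse counts $(\kappa_\pm-\bar N)/\sqrt{\bar N}$ therefore have a joint Gaussian limit with variances $2+f$ and covariance $f$. The correlation coefficient is zero for a Fock condensate and $1/3$ for a coherent one.

## VI. CONCLUSIONS

We have followed the recoil-resolved quantum cascade from its first pulse until the packet holds only a power of $\ln N$ atoms. The spontaneous seed that starts one pulse also cuts off the preceding transfer. This strands one atom on average and limits the train to about $N$ pulses. Consecutive pulses differ in photon number by a geometric variable whose law does not depend on $N$, and Eq. (7) ties that difference to the delay of the following pulse.

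The independence of the two beams holds for Eq. (1) without a Markov approximation. The remaining results concern Eq. (2), which assumes resolved lines of equal strength and omits propagation, collisions and the non-Markovian ringing discussed in Ref. [3]. They are asymptotic, and the powers of $\ln N$ in the error bounds have not been optimized. In free space, scattering outside the end-fire cones removes atoms much faster than the evaporation found here. Equations (23)–(25) describe the intrinsic limit that remains when such losses are absent.

## REFERENCES

[1] S. Inouye *et al.*, Science **285**, 571 (1999).

[2] M. G. Moore and P. Meystre, Phys. Rev. Lett. **83**, 5202 (1999).

[3] Ö. E. Müstecaplıoğlu and L. You, arXiv:cond-mat/0002390.

[4] N. Piovella, M. Gatelli, and R. Bonifacio, Opt. Commun. **194**, 167 (2001), arXiv:cond-mat/0102360.

[5] O. Zobay and G. M. Nikolopoulos, arXiv:cond-mat/0601714 and arXiv:cond-mat/0610225.

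[6] L. F. Buchmann, G. M. Nikolopoulos, O. Zobay, and P. Lambropoulos, arXiv:1011.6103 and arXiv:1102.5199.

[7] V. Degiorgio and F. Ghielmetti, Phys. Rev. A **4**, 2415 (1971); F. Haake and R. J. Glauber, Phys. Rev. A **5**, 1457 (1972).

[8] D. Malz, R. Trivedi, and J. I. Cirac, Phys. Rev. A **106**, 013716 (2022).

[9] C. Niehof, N. S. Bassler, and C. Genes, arXiv:2611.18413.

[10] M. Lutsukh, M. Bazarsana, T. Begzjav, and G. O. Ariunbold, arXiv:2607.07701.

[11] J. Cao, P. Chleboun, and S. Grosskinsky, J. Stat. Phys. **155**, 523 (2014), arXiv:1311.4814.

[12] L. Garbe, Y. Minoguchi, J. Huber, and P. Rabl, SciPost Phys. **16**, 029 (2024).

[13] I. Kortchemski, Stochastic Process. Appl. **125**, 886 (2015).

[14] M. E. Taşgın, M. Ö. Oktel, L. You, and Ö. E. Müstecaplıoğlu, Phys. Rev. A **79**, 053603 (2009), arXiv:0902.2705.

[15] D. A. Freedman, Ann. Probab. **3**, 100 (1975); for continuous time, G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, New York, 1986), Appendix B.

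[16] D. G. Kendall, J. London Math. Soc. **41**, 385 (1966).
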